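\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
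\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The full spectrum of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of all non-zero eigenvalues of the Berezin transform on a closed quantizable K\"ahler manifold with an arbitrary smooth metric. Their logarithms agree with those of the heat operator, up to a remainder which is uniform in the index and is sharp on the projective line. The agreement extends to exponentially small eigenvalues, as long as the index is small compared to the rank. Beyond this range the eigenvalues are described by pluripotential theory. We also solve a problem of Ioos, Kaminker, Polterovich and Shmoish on the spectral windows where the two operators agree to second order.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed quantizable K\"ahler manifold of complex dimension $d$. Its Berezin-Toeplitz quantization with Planck constant $1/p$ takes place in a Hilbert space of dimension $n_p\sim\Vol(X)p^d$. The \emph{Berezin transform} $\cB_p$ sends a function to the covariant symbol of its Toeplitz operator. It is a Markov operator of rank $n_p^2$, and its eigenvalues
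$$1=\gamma_{0,p}\geq\gamma_{1,p}\geq\dots\geq\gamma_{n_p^2-1,p}>0=\gamma_{n_p^2,p}=\dots$$
measure how strongly quantization damps the various modes of a classical observable. Let $\lambda_k$ be the eigenvalues of the Laplace-Beltrami operator $\Delta$. Ioos, Kaminker, Polterovich and Shmoish \cite[Th.\,3.1]{IKPS} proved that
\begin{equation}\label{eq-old}
1-\gamma_{k,p}=\frac{\lambda_k}{4\pi p}+\bigo(p^{-2})
\end{equation}
for each \emph{fixed} $k$, with a remainder depending on $k$.

Our main result, Theorem \ref{thm-main}, states that
\begin{equation}\label{eq-new}
-\log\gamma_{k,p}=\frac{\lambda_k}{4\pi p}\left(1+\bigo\Big(\frac1p+\frac{\lambda_k}{p^2}\Big)\right)
\end{equation}
\emph{uniformly for all} $k<n_p^2$. By Weyl's law, the relative error tends to zero whenever $k=o(n_p^2)$. This range, as well as both terms of the remainder, is optimal already on the projective line. No curvature assumption is made. The metric is not assumed to be analytic either, although most of the eigenvalues lie far below the precision $\bigo(p^{-\infty})$ of the Bergman kernel expansion.

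Let us compare this with earlier work. Formula \eqref{eq-old} builds on the expansion of Karabegov and Schlichenmaier \cite{KS}. It has been extended, still for fixed $k$, to an equivariant setting \cite{Io} and to vector bundles \cite{IP}; see also \cite{ILMM} for the expansion on non-compact manifolds. The estimate $\|\cB_p-e^{-\Delta/4\pi p}\|=\bigo(p^{-1})$ of \cite[Prop.\,3.9]{IKPS}, which goes back to Liu and Ma \cite{LM}, is uniform, but it cannot detect the eigenvalues with $\lambda_k\gg p\log p$. On compact Hermitian symmetric spaces the whole spectrum was computed by Zhang \cite{Zh} using representation theory. We are not aware of a previous result of type \eqref{eq-new} for general metrics.

\medskip

The indices $k$ comparable to $n_p^2$ are treated in Section \ref{sec-bottom}. There the asymptotics is global, and is governed by plurisubharmonic envelopes attached to the diagonal of $X\times\overline X$. This part rests on a theorem of Berman and Boucksom \cite{BB}, and is close to Finski's work \cite{Fi} on small eigenvalues of Toeplitz operators. Together with \eqref{eq-new}, it gives a single asymptotic formula for $\log\gamma_{k,p}$ which is valid for all $1\leq k<n_p^2$ (Theorem \ref{thm-profile}).

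\medskip

Finally, Problem 3.5 of \cite{IKPS} asks how fast $r(p)$ may grow if $\cB_p-e^{-\Delta/4\pi p}$ is to be $\bigo(p^{-2})$ on the spectral window $\Delta\leq r(p)$. We answer this in Section \ref{sec-adm}. The sequence has to be bounded unless the metric is Ricci-flat. The maximal growth is $\sqrt p$ for Ricci-flat metrics which are not flat, and there is no restriction for flat metrics.

\section{Preliminaries}\label{sec-prel}

Let $(X,\omega)$ be a closed connected K\"ahler manifold with $\dim_\C X=d\geq1$, and let $(L,h)$ be a holomorphic Hermitian line bundle with curvature $-2\pi i\omega$. Write $dv=\omega^d/d!$, and $d^X$ for the Riemannian distance. Let $\cH_p=H^0(X,L^p)$ be equipped with the $L_2$-product, and put $n_p=\dim\cH_p$. We denote by $\Pi_p(x,y)$ the Bergman kernel and by $R_p(x)=\Pi_p(x,x)=p^d(1+\bigo(p^{-1}))$ the Rawnsley function. Throughout the paper $p$ is large, and $C,c$ are positive constants which may change from line to line. The Berezin transform
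$$\cB_pf(x)=\frac1{R_p(x)}\int_X|\Pi_p(x,y)|^2f(y)\,dv(y)$$
is a non-negative self-adjoint operator on $L_2(X,R_p\,dv)$, and $\cB_p1=1$.

Let $0=\lambda_0<\lambda_1\leq\dots$ be the eigenvalues of $\Delta=-\mathrm{div}\,\nabla$. It is convenient to put
$$\Box=\frac{\Delta}{4\pi}\;,\qquad\mu_k=\frac{\lambda_k}{4\pi}\;.$$
If $e$ is a local holomorphic frame of $L$ and $\varphi=-\log|e|_h^2$, then $\Box=-\varphi^{j\bar l}\partial_{z_j}\partial_{\bar z_l}$, where $(\varphi^{j\bar l})$ is the inverse of the complex Hessian of $\varphi$. For functions on $X$, the notation $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refers to $L_2(X,dv)$.

Put $M=X\times\overline X$ and $\LL=L\boxtimes\overline L$. This is a positive line bundle, and we write $\omega_M$ for the corresponding K\"ahler form. The diagonal $N\subset M$, which we identify with $X$, is a real-analytic totally real submanifold of maximal dimension. Passing to Schwartz kernels identifies $\End(\cH_p)$ with $H^0(M,\LL^p)$, and the Hilbert-Schmidt norm with the $L_2$-norm $\|\cdot\|_M$. By the Cauchy-Schwarz inequality,
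\begin{equation}\label{eq-sup}
\sup_M|A|\leq Cp^d\|A\|_M\qquad\text{for all } A\in H^0(M,\LL^p)\;.
\end{equation}
Composing the Toeplitz map and the covariant symbol in the opposite order, one gets the quantum channel $\cE_p$ on $\End(\cH_p)$. It has the same positive eigenvalues as $\cB_p$ (see \cite[\S\,2]{IKPS}), and its quadratic form is
\begin{equation}\label{eq-form}
\langle\cE_pA,A\rangle_M=\int_N|A|^2\,\frac{dv}{R_p}\;.
\end{equation}
A holomorphic section vanishing on $N$ is zero. Hence $\gamma_{k,p}>0$ exactly when $k<n_p^2$.

Recall that a quasi-plurisubharmonic function $u$ on $M$ is \emph{$\omega_M$-psh} if $\omega_u:=\omega_M+\frac i{2\pi}\partial\bar\partial u\geq0$. An example is $\frac1p\log|A|^2$. Consider the extremal function
$$V=\sup\{u\;:\;u\text{ is $\omega_M$-psh},\ u\leq0\text{ on }N\}\;,\qquad\tau_*=\max_MV\;.$$
A compact real-analytic totally real submanifold of maximal dimension is regular, and its volume measure has the Bernstein-Markov property \cite[\S\,1]{BBW}. This means that $V$ is continuous and $\omega_M$-psh, and that
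\begin{equation}\label{eq-BM}
\sup_N|A|^2\leq e^{o(p)}\int_N|A|^2dv
\end{equation}
uniformly in $A\in H^0(M,\LL^p)$. By definition $V\geq0$, $V|_N=0$ and
\begin{equation}\label{eq-BW}
\sup_M|A|^2e^{-pV}=\sup_N|A|^2\;.
\end{equation}
Formulas \eqref{eq-form}--\eqref{eq-BW} yield
\begin{equation}\label{eq-smallest}
0\leq-\tfrac1p\log\gamma_{k,p}\leq\tau_*+o(1)\qquad\text{uniformly in }k<n_p^2\;.
\end{equation}

\section{Uniform spectral asymptotics}

\subsection{Berezin transform vs. heat operator}

\begin{thm}\label{thm-main}
There exist $C,p_0>0$, depending only on $(X,L,h)$, such that for all $p\geq p_0$ and all $0\leq k<n_p^2$,
\begin{equation}\label{eq-main}
\left|\log\gamma_{k,p}+\frac{\lambda_k}{4\pi p}\right|\leq C\left(\frac{\lambda_k}{p^2}+\frac{\lambda_k^2}{p^3}\right)\;.
\end{equation}
\end{thm}

Donaldson's operator $Q_p$ \cite[\S\,4]{Do} is the operator on $\End(\cH_p)$ with quadratic form $\frac{\Vol(X)}{n_p}\int_N|A|^2dv$. Let $\beta_{0,p}\geq\beta_{1,p}\geq\dots$ be its eigenvalues. Donaldson predicted that they approximate the spectrum of the heat operator, and this was confirmed for fixed $k$ in \cite[Th.\,3.2]{IKPS}.

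\begin{cor}\label{cor-Q}
If the scalar curvature is constant, then \eqref{eq-main} holds with $\beta_{k,p}$ in place of $\gamma_{k,p}$ for all $1\leq k<n_p^2$.
\end{cor}

Both statements are proved in Section \ref{subsec-spec}.

\begin{exam}\label{exam-P1}
Let $X=\C P^1$ be the round sphere of area $1$. For $l^2\leq k<(l+1)^2$ and $l\leq p$, one has $\mu_k=l(l+1)$ and, by \cite{Zh,Do},
$$\gamma_{k,p}=\prod_{j=1}^l\frac{p+1-j}{p+1+j}\;.$$
For $l\leq p/2$ this gives
$$-\log\gamma_{k,p}=\frac{\mu_k}{p+1}+\frac{\mu_k^2}{6(p+1)^3}+\bigo\Big(\frac{\mu_k^3}{p^5}\Big)\;.$$
So the two sides of \eqref{eq-main} have the same order both for $\mu_k\ll p$ and for $p\ll\mu_k\ll p^2$. If $l/p\to x\in(0,1]$, then $\mu_k/p^2\to x^2$, whereas
\begin{equation}\label{eq-P1}
-\tfrac1p\log\gamma_{k,p}\longrightarrow(1+x)\log(1+x)+(1-x)\log(1-x)>x^2\;.
\end{equation}
Thus the equivalence $-\log\gamma_{k,p}\sim\lambda_k/4\pi p$ holds precisely for $k=o(n_p^2)$.
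\end{exam}

\subsection{Comments on the proof}

For $\mu_k\leq p$ we compare the Dirichlet forms of $\cB_p$ and $e^{-\Box/p}$, a familiar device for reversible Markov chains \cite{DS}. For larger $\mu_k$ we discard the Bergman kernel and work with the restriction problem \eqref{eq-form}. There are three steps.
\begin{itemize}
\item[(i)] We replace $h$ by a metric which continues holomorphically to a tube around $N$, whose width depends on $k$ and $p$. By the min-max principle, this changes even exponentially small eigenvalues only by a controlled factor.
\item[(ii)] On the tube, sections become holomorphic functions, and $\|\cdot\|_M$ becomes a Gaussian norm. We bound this norm from both sides by $\exp(\Box/p)$ with explicit corrections (Proposition \ref{prop-SB}).
\item[(iii)] We return to global sections by restriction in one direction and by H\"ormander's estimate in the other.
\end{itemize}
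Step (ii) is an approximate form of the unitarity of the Segal-Bargmann transform. Its model is the heat equation proof of unitarity on compact Lie groups, due to Driver and Hall (see \cite{Ha}). In our situation the Gaussian weight does not solve a heat equation. The key point is that the defect is dominated \emph{pointwise} by the square and the cube of the complexified Laplacian applied to the same weight (Lemma \ref{lem-key}).

\subsection{Preparations}

Fix a small $\varepsilon_0>0$. Both $|\Pi_p(x,y)|$ and the heat kernel $e^{-\Box/p}(x,y)$ are $\bigo(p^{-\infty})$ for $d^X(x,y)\geq\varepsilon_0$. For $d^X(x,y)<\varepsilon_0$ they admit uniform asymptotic expansions to all orders, with smooth symmetric coefficients,
\begin{align}
p^{-2d}|\Pi_p(x,y)|^2&\sim e^{-pD_X(x,y)}\big(1+p^{-1}b_1+p^{-2}b_2+\dots\big)\;,\label{eq-Berg}\\
p^{-d}e^{-\Box/p}(x,y)&\sim e^{-\pi p\,d^X(x,y)^2}\big(c_0+p^{-1}c_1+\dots\big)\;,\label{eq-heat}
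\end{align}
see \cite{KS,BBS} and \cite[Ch.\,2]{BGV}. Here $D_X$ is a smooth function whose Taylor series along the diagonal is Calabi's diastasis, given by \eqref{eq-D} below. Moreover, $b_1=\scal/4\pi$ and $c_1=\scal/24\pi$ on the diagonal, and $c_0(x,\exp_xZ)=1+\frac1{12}\Ric(Z,Z)+\bigo(|Z|^3)$.

Let $\Hol(Z)$ be the quartic form equal to $|Z|^4$ times the holomorphic sectional curvature of $Z$. In Bochner coordinates at $x$ we have $D_X(x,z)=\varphi(z)=\pi|z|^2-\frac\pi8\Hol(z)$ up to $\bigo(|z|^5)$. Computing the energy of the segment $[0,z]$, we get $d^X(x,z)^2=|z|^2-\frac16\Hol(z)+\bigo(|z|^5)$. This and the formula $-i\partial\bar\partial\log\det(\varphi_{j\bar l})$ for the Ricci form give
\begin{equation}\label{eq-Hol}
D_X(x,\exp_xZ)=\pi|Z|^2+\frac\pi{24}\Hol(Z)+\bigo(|Z|^5)\;,\qquad\sum_{j=1}^{2d}\partial_{Z_j}^2\Hol(Z)=16\Ric(Z,Z)\;.
\end{equation}

Put $S_p=\cB_p-e^{-\Box/p}$ and $\kappa_p(x,y)=p^d(1+\sqrt p\,d^X(x,y))^{-2d-3}$. Expanding \eqref{eq-Berg} and \eqref{eq-heat} in Taylor series, we get for $y=\exp_xZ$ and $|Z|<\varepsilon_0$
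\begin{equation}\label{eq-Sp}
S_p(x,y)\,dv(y)=\Big[p^de^{-\pi p|Z|^2}\Big(\frac{K_2(\sqrt pZ)}p+\frac{K_3(\sqrt pZ)}{p^{3/2}}\Big)+\bigo(p^{-2}\kappa_p)\Big]dZ\;.
\end{equation}
Here $K_3$ is an odd real polynomial depending smoothly on $x$, and
\begin{equation}\label{eq-K2}
K_2(Z)=-\frac\pi{24}\Hol(Z)-\frac1{12}\Ric(Z,Z)+\frac{\scal}{12\pi}\;.
\end{equation}

Since the geodesic flow preserves the Liouville measure, for all non-negative functions $\phi$ and $u$ and all $t$ we have
\begin{equation}\label{eq-Liou}
\int_X\int_{T_xX}\phi(|Z|)\,u(\exp_xtZ)\,dZ\,dv(x)=\int_{\R^{2d}}\phi(|Z|)\,dZ\cdot\int_Xu\,dv\;.
\end{equation}
It follows that
\begin{equation}\label{eq-kappa}
\iint\kappa_p(x,y)|f(x)-f(y)|^2dv(x)dv(y)\leq C\min\big(\|f\|^2,\,p^{-1}\|\nabla f\|^2\big)\;.
\end{equation}
Indeed, the first bound holds since $\int\kappa_p(x,y)dv(y)\leq C$. For the second one, on $\{d^X<\varepsilon_0\}$ use \eqref{eq-Liou} and $|f(\exp_xZ)-f(x)|^2\leq|Z|^2\int_0^1|\nabla f|^2(\exp_xtZ)dt$. On the complement use $\kappa_p\leq Cp^{-3/2}$ and the Poincar\'e inequality.

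\begin{prop}\label{prop-low}
Uniformly in $k\geq0$, we have $1-\gamma_{k,p}=(1+\bigo(p^{-1}))(1-e^{-\mu_k/p})$.
\end{prop}

\begin{proof}
The numbers $1-\gamma_{k,p}$ and $1-e^{-\mu_k/p}$ are the min-max values of the forms
$$\frac12\iint p^{-d}|\Pi_p(x,y)|^2|f(x)-f(y)|^2\quad\text{and}\quad\frac12\iint e^{-\Box/p}(x,y)|f(x)-f(y)|^2$$
on $L_2(X,p^{-d}R_pdv)$ and $L_2(X,dv)$, respectively. The two norms agree up to a factor $1+\bigo(p^{-1})$, and the two kernels differ by $\bigo(p^{-1}\kappa_p)$. Apply \eqref{eq-kappa} separately to $\one_{\Box\leq p}f$ and $\one_{\Box>p}f$. We find that the two forms differ by at most
$$Cp^{-1}\langle\min(\Box/p,1)f,f\rangle\leq Cp^{-1}\langle(1-e^{-\Box/p})f,f\rangle\;.$$
The right hand side is $Cp^{-1}$ times the second form, and the claim follows.
\end{proof}

\subsection{Analytic approximation}\label{subsec-an}

Write $U_\delta=\{(x,y)\in M:d^X(x,y)<\delta\}$.

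\begin{lemma}\label{lem-approx}
For small $\rho>0$ there are metrics $h_\rho$ on $L$ with the following properties.
\begin{itemize}
\item[(i)] $\log(h_\rho/h)=\bigo(\rho^\infty)$ in every $C^m$-norm.
\item[(ii)] In a fixed finite atlas, the local potentials of $h_\rho$ are the restrictions to $N$ of holomorphic functions $\varphi(z,\bar w)$, whose derivatives of any given order are bounded on $U_{2\rho}$ independently of $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(s_j)$ be a basis of sections of a very ample power $L^q$. The map
$$\iota(x,y)=\Big(s_i(x)\overline{s_j(y)}\Big/\sum\nolimits_ls_l(x)\overline{s_l(y)}\Big)_{i,j}$$
is holomorphic near $N\subset M$. It embeds $N$ into the space $\R^n$ of Hermitian matrices, and takes values in the complexification $\C^n$, with $|\mathrm{Im}\,\iota|\leq C\rho$ on $U_{2\rho}$. The potentials of the Fubini-Study metric $h_{FS}$ on $L$ extend to a fixed neighbourhood of $N$ as $\frac1q\log\sum_ls_l(z)\overline{s_l(w)}$. Write $h=h_{FS}e^{-\Psi\circ\iota}$ with a real $\Psi\in C_c^\infty(\R^n)$, and put
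$$\Psi_\rho(\zeta)=(2\pi)^{-n}\int_{|\xi|\leq1/\rho}\widehat\Psi(\xi)e^{i\xi\cdot\zeta}d\xi\;,\qquad h_\rho=h_{FS}e^{-\Psi_\rho\circ\iota}\;.$$
The function $\Psi_\rho$ is entire, and real on $\R^n$. Both claims follow since $\widehat\Psi$ decays rapidly and $|e^{i\xi\cdot\zeta}|\leq C$ for $|\xi|\leq1/\rho$ and $|\mathrm{Im}\,\zeta|\leq C\rho$.
\end{proof}

\noindent{\bf Convention.} Until the end of Section \ref{subsec-Gauss}, $\rho$ is small, all geometric objects (norms, $dv$, $d^X$, $\Box$) are those of $h_\rho$, and all constants are independent of $\rho$.

\medskip

The expression $\mathbf e=\exp(\varphi(z,\bar w))\,e(z)\otimes\overline{e(w)}$ does not depend on the local frame $e$, and defines a holomorphic frame of $\LL$ over $U_\rho$. Since $\overline{\varphi(z,\bar w)}=\varphi(w,\bar z)$, we have $|\mathbf e|^2=e^{-D}$, where
\begin{equation}\label{eq-D}
D(z,w)=\varphi(z,\bar z)+\varphi(w,\bar w)-\varphi(z,\bar w)-\varphi(w,\bar z)\;.
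\end{equation}
By Taylor's formula $D=\pi(d^X)^2+\bigo((d^X)^3)$, so that $2(d^X)^2\leq D\leq4(d^X)^2$ on $U_\rho$. The operator
$$\Box_\C=-\varphi^{j\bar l}(z,\bar w)\,\partial_{z_j}\partial_{\bar w_l}$$
is globally defined on $U_\rho$. It preserves holomorphic functions, and acts on their restrictions to $N$ as $\Box$. We use the same letter for a holomorphic function and for its restriction.

The next lemma is classical for a fixed analytic metric; for the extra variable used in part (i), see \cite{Lin}. We include the proof in order to keep track of $\rho$.

\begin{lemma}\label{lem-ext}
\begin{itemize}
\item[(i)] If $f=\one_{\Box\leq\nu}f$, then $f$ extends holomorphically to $U_{c\rho}$, and for $0<\delta\leq c\rho$,
$$\sup_{U_\delta}|f|\leq C\delta^{-d}e^{C\delta\sqrt\nu}\|f\|\;.$$
\item[(ii)] If $f$ is holomorphic on $U_\delta$ with $\delta\leq\rho$, then $\|\one_{\Box\geq\nu}f\|\leq Ce^{-c\delta\sqrt\nu}\sup_{U_\delta}|f|$.
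\item[(iii)] If $f$ is holomorphic and bounded on $U_\rho$, then $\one_{\Box<j^2}f\to f$ uniformly on $U_{\rho^2}$ as the integer $j$ tends to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $u(x,t)=\cosh(t\sqrt\Box)f(x)$ solves $(\partial_t^2-\Box)u=0$. Rescale a coordinate ball of radius $\delta'\leq c\rho$ around $(x_0,0)$ to the unit ball $B_1$. The equation becomes $\sum a_{ij}\partial_i\partial_ju=0$. It is uniformly elliptic, and $|\partial^\alpha a_{ij}|\leq C\alpha!$ by Lemma \ref{lem-approx} and Cauchy's inequalities. Put
$$m_l=\frac1{l!}\sup_{0<r<1}(1-r)^l\max_{|\alpha|=l}\|\partial^\alpha u\|_{L_2(B_r)}\;.$$
Apply the interior estimate
$$\eta\|\nabla v\|_{L_2(B_r)}+\eta^2\|\nabla^2v\|_{L_2(B_r)}\leq C\eta^2\Big\|\sum a_{ij}\partial_i\partial_jv\Big\|_{L_2(B_{r+\eta})}+C\|v\|_{L_2(B_{r+\eta})}$$
to $v=\partial^\alpha u$, with $|\alpha|=l$ and $\eta=(1-r)/(l+2)$. By the Leibniz rule we get $m_1\leq Cm_0$ and
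$$(l+2)!\,m_{l+2}\leq C\sum_{j=1}^l\frac{l!\,(l-j+2)!}{(l-j)!}\,m_{l-j+2}+C(l+2)^2\,l!\,m_l\;.$$
Thus $m_{l+2}\leq C(m_0+\dots+m_{l+1})$, and hence $m_l\leq C^lm_0$. By the Sobolev embedding, $u$ extends to a complex ball of fixed radius, where it is bounded by $Cm_0\leq C(\delta')^{-d}e^{\delta'\sqrt\nu}\|f\|$. Take for $\delta'$ a large fixed multiple of $\delta$. We obtain an extension of $f$, with the required bound, to $B\times B$, where $B\subset X$ is the geodesic ball of radius $\delta$ around $x_0$. Small balls are convex, so these extensions agree on overlaps by the identity theorem.

(ii) Apply Cauchy's inequalities $j$ times, shrinking the tube by $\delta/2j$ each time. This gives $\sup_N|\Box^jf|\leq(Cj/\delta)^{2j}\sup_{U_\delta}|f|$. Now use $\|\one_{\Box\geq\nu}f\|\leq\nu^{-j}\|\Box^jf\|$, with $j$ the integer part of a small multiple of $\delta\sqrt\nu$.

(iii) By (i) and (ii), the function $\one_{j^2\leq\Box<(j+1)^2}f$ is bounded on $U_{\rho^2}$ by
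$$C\rho^{-2d}e^{C\rho^2(j+1)-c\rho j}\sup_{U_\rho}|f|\;.$$
For small $\rho$ this is summable in $j$. The sum of the series equals $f$ on $N$, hence on $U_{\rho^2}$.
\end{proof}

\subsection{Gaussian norms on a tube}\label{subsec-Gauss}

We need a cut-off of the Gaussian weight whose derivatives have alternating signs. For $j\geq1$ put
$$\theta_j(v)=\frac1{(j-1)!}\int_0^vx^{j-1}e^{-x}dx\quad\text{for }v\geq0\;,\qquad\theta_j(v)=0\quad\text{for }v\leq0\;.$$
Then $\theta_{j+1}'=\theta_j-\theta_{j+1}$, so that $0\leq\theta_{j+1}\leq\theta_j\leq1$, and $v\theta_7'=7(\theta_7-\theta_8)$. For $0<s\leq\rho^8$ define the following functions on $U_\rho$:
$$y=\frac Ds\;,\qquad v=\frac{\rho^4-D}s\;,\qquad g_s=s^{-d}e^{-y}\;,\qquad w_s=g_s\,\theta_7(v)\;.$$
The weight $w_s$ is of class $C^6$ and has compact support in $U_{\rho^2}$. Writing $w_s=F(D)$, we have
\begin{equation}\label{eq-F}
F^{(i)}(D)=(-s)^{-i}g_s\,\theta_{7-i}(v)\;,\qquad0\leq i\leq6\;.
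\end{equation}
For a holomorphic function $f$ put $\cG_s(f)=\int_M|f|^2w_s$. By Laplace's method, $\cG_s(f)\to\|f\|^2$ as $s\to0$.

Let $P$ be the transpose of $\Box_\C$ for the bilinear pairing $\int_Mu_1u_2$. If $f$ is holomorphic on $M$, then $\partial_{z_j}$ and $\partial_{\bar w_l}$ annihilate $\bar f$. Thus $\Box_\C^j|f|^2=(\Box_\C^jf)\bar f$ wherever $f$ is defined, and
\begin{equation}\label{eq-parts}
\int_M(\Box_\C^jf)\,\bar f\,w_s=\int_M|f|^2\,P^jw_s\;,\qquad0\leq j\leq3\;.
\end{equation}

\begin{lemma}\label{lem-key}
There exist $C_1,C_2>0$ such that for all $0<s\leq\rho^8$, the polynomial $q_s(\mu)=C_1(2C_2+s^2\mu^2+s^4\rho^{-8}\mu^3)$ satisfies the pointwise inequality
$$|\partial_sw_s-\re Pw_s|\leq\re\,q_s(P)w_s\;.$$
\end{lemma}

\begin{proof}
It suffices to work where $v>0$. We abbreviate $\theta_j=\theta_j(v)$.

\smallskip\noindent\emph{Step 1: the left hand side.} By the chain rule, $Pw_s=a_2F''(D)+a_1F'(D)+a_0F(D)$, where the functions $a_i$ do not depend on $F$ and have bounded derivatives. Formula \eqref{eq-D} gives $\partial_{z_j}\partial_{\bar w_l}D=-\varphi_{j\bar l}(z,\bar w)$, and therefore
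$$a_1=d+\bigo(D^{1/2})\;,\qquad a_2=-\varphi^{j\bar l}\,\partial_{z_j}D\,\partial_{\bar w_l}D=D+\bigo(D^{3/2})\;.$$
The operator $\Box_\C$, and hence $P$, commutes with the involution $u(z,w)\mapsto\overline{u(w,z)}$, which fixes $D$. So $\re a_1$ and $\re a_2$ are symmetric. In the coordinates $(z+w,z-w)$ they are even in $z-w$, as is $D$, and we gain one order:
$$\re a_1=d+\bigo(D)\;,\qquad\re a_2=D+\bigo(D^2)\;.$$
Together with \eqref{eq-F} and a direct differentiation in $s$, this yields
\begin{align*}
\re Pw_s&=s^{-1}g_s\,(y\theta_5-d\,\theta_6)+\bigo\big(g_s\theta_5(1+y^2)\big)\;,\\
\partial_sw_s&=s^{-1}g_s\,\big(y\theta_7-d\,\theta_7-7(\theta_7-\theta_8)\big)\;.
\end{align*}
The two main terms differ by at most $Cs^{-1}g_s(1+y)(\theta_5-\theta_8)$. Since $y+v=\rho^4/s$, we have
$$s^{-1}=s\rho^{-8}(y+v)^2\leq s\rho^{-8}(1+y)^2(1+v)^2\;.$$
Moreover $(1+v)^2(\theta_5-\theta_8)\leq C\theta_5$, because $\theta_5-\theta_8$ decays exponentially. Hence
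\begin{equation}\label{eq-step1}
|\partial_sw_s-\re Pw_s|\leq Cg_s\theta_5\big[(1+y^2)+s\rho^{-8}(1+y^3)\big]\;.
\end{equation}

\smallskip\noindent\emph{Step 2: the right hand side.} Let $j\in\{2,3\}$. Then $P^jw_s=\sum_{i=0}^{2j}a_{j,i}F^{(i)}(D)$ with $a_{j,2j}=a_2^j$, so that $\re a_{j,2j}\geq D^j/2$. Each term of $a_{j,i}$ is a bounded function times a product of $i$ derivatives of $D$, of total order at most $2j$. At least $2i-2j$ of them are first derivatives, which are $\bigo(D^{1/2})$. Thus $|a_{j,i}|\leq CD^{\max(i-j,0)}$, and \eqref{eq-F} gives
$$\re\,s^jP^jw_s\geq g_s\,\theta_{7-2j}\Big(\tfrac12y^j-C(1+y)^{j-1}\Big)\;.$$
For $y$ larger than some constant $y_0$, this is at least $\frac14g_s\theta_5(1+y^j)$. For $y\leq y_0$ we have $v\geq\rho^{-4}-y_0\geq1$, and hence $w_s\geq cg_s$. So for $C_2$ large enough, we have everywhere
\begin{equation}\label{eq-step2}
\re\,(s^jP^j+C_2)w_s\geq\tfrac14g_s\theta_5(1+y^j)\;.
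\end{equation}
The lemma follows from \eqref{eq-step1} and \eqref{eq-step2}, since $s\rho^{-8}\leq1$.
\end{proof}

\begin{prop}\label{prop-SB}
There exists $C_3>0$ with the following property. Let $p\rho^8\geq1$, and put
$$\epsilon(\mu)=C_3\Big(\frac1p+\frac{\mu^2}{p^3}+\frac{\mu^3}{p^5\rho^8}\Big)\;.$$
Then every finite sum $f$ of eigenfunctions of $\Box$ satisfies
\begin{equation}\label{eq-SB}
\big\langle e^{\Box/p-\epsilon(\Box)}f,f\big\rangle\leq\cG_{1/p}(f)\leq\big\langle e^{\Box/p+\epsilon(\Box)}f,f\big\rangle\;.
\end{equation}
The left inequality also holds for every bounded holomorphic function $f$ on $U_\rho$.
\end{prop}

\begin{proof}
For $0\leq s\leq1/p$ put
$$f_s^\pm=\exp\Big(\frac12\int_s^{1/p}\big(\Box\pm q_\sigma(\Box)\big)d\sigma\Big)f\;.$$
These functions stay in a finite-dimensional space, and are holomorphic on $U_{c\rho}$ by Lemma \ref{lem-ext}(i). By \eqref{eq-parts},
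$$\frac d{ds}\cG_s(f_s^\pm)=\int_M|f_s^\pm|^2\Big(\partial_sw_s-\re Pw_s\mp\re\,q_s(P)w_s\Big)\;.$$
By Lemma \ref{lem-key}, this is non-positive for the upper sign and non-negative for the lower one. Letting $s\to0$, we get $\|f_0^-\|^2\leq\cG_{1/p}(f)\leq\|f_0^+\|^2$. This gives \eqref{eq-SB}, since $\int_0^{1/p}q_\sigma(\mu)d\sigma\leq\epsilon(\mu)$ for $\mu\geq0$ and $C_3$ large. The last claim follows by passing to the limit with Lemma \ref{lem-ext}(iii).
\end{proof}

\subsection{Spectrum}\label{subsec-spec}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
Let $\rho_0>0$ be a small constant. If $\mu_k\leq p$, Proposition \ref{prop-low} gives $\gamma_{k,p}=e^{-\mu_k/p}(1+\bigo(\mu_k/p^2))$, and \eqref{eq-main} follows. If $\mu_k\geq\rho_0^8p^2$, then by \eqref{eq-smallest} the left hand side of \eqref{eq-main} is at most $Cp+\mu_k/p\leq C\mu_k^2/p^3$. In the remaining range define $\rho$ by
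$$\mu_k=p^2\rho^8\;,\qquad\text{so that}\quad p^{-1/8}\leq\rho\leq\rho_0\;.$$
We have to show that
\begin{equation}\label{eq-goal}
\log\gamma_{k,p}=-p\rho^8+\bigo(p\rho^{16})\;.
\end{equation}
Note that $p^{-1}\leq p\rho^{16}$ and $p\rho^6\geq p^{1/4}$. In particular, for any given $C,c>0$, if $\rho_0$ is small and $p$ is large, then
\begin{equation}\label{eq-negl}
p^Ce^{-cp\rho^6}\leq p^{-1}e^{-p\rho^8}\;.
\end{equation}

\smallskip\noindent\emph{Step 1: change of metric.} Replace $h$ by $h_\rho$. By Lemma \ref{lem-approx}(i), pointwise norms on $\LL^p$ change by a factor $e^{\bigo(p\rho^{16})}$, and the Riemannian metric by a factor $1+\bigo(\rho^{16})$. From now on we use the convention of Section \ref{subsec-an}. Let $\mu_k'$ be the $k$-th eigenvalue of the new operator $\Box$, and let $\gamma_0'\geq\gamma_1'\geq\dots$ be the min-max values of the quotient
$$\int_N|A|^2dv\;\Big/\;p^d\|A\|_M^2\;,\qquad A\in H^0(M,\LL^p)\;.$$
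By \eqref{eq-form} and the min-max principle,
$$\log\gamma_k'=\log\gamma_{k,p}+\bigo(p\rho^{16})\;,\qquad\mu_k'=\mu_k(1+\bigo(\rho^{16}))\;.$$
So it suffices to prove \eqref{eq-goal} for $\gamma_k'$. Observe that
\begin{equation}\label{eq-eps}
\mu_k'/p\pm\epsilon(\mu_k')=p\rho^8+\bigo(p\rho^{16})\;.
\end{equation}

\smallskip\noindent\emph{Step 2: upper bound.} Given $A\in H^0(M,\LL^p)$, write $A=f\mathbf e^p$ on $U_\rho$. Then $|A|^2=|f|^2e^{-pD}$, so that
$$\int_N|A|^2dv=\|f\|^2\;,\qquad\cG_{1/p}(f)\leq p^d\|A\|_M^2\;.$$
The condition $\one_{\Box<\mu_k'}f=0$ defines a subspace of codimension at most $k$. Take $A$ in this subspace, and put $\nu=p^2\rho^6$. On $[0,\nu]$ we have $p\,\epsilon'(\mu)\leq C\rho^4$, so $\mu/p-\epsilon(\mu)$ is increasing there. Proposition \ref{prop-SB} and \eqref{eq-eps} give
$$\|\one_{\Box<\nu}f\|^2\leq e^{-p\rho^8+Cp\rho^{16}}p^d\|A\|_M^2\;.$$
By \eqref{eq-sup}, we have $\sup_{U_\delta}|f|\leq Cp^de^{2p\delta^2}\|A\|_M$. Apply Lemma \ref{lem-ext}(ii), taking for $\delta$ a small fixed multiple of $\rho^3$:
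$$\|\one_{\Box\geq\nu}f\|\leq Cp^de^{2p\delta^2-c\delta p\rho^3}\|A\|_M\leq Cp^de^{-c'p\rho^6}\|A\|_M\;.$$
Adding the two contributions and using \eqref{eq-negl}, we get $\gamma_k'\leq e^{-p\rho^8+Cp\rho^{16}}$.

\smallskip\noindent\emph{Step 3: lower bound.} Let $f$ lie in the span of the first $k+1$ eigenfunctions of $\Box$. Choose a cut-off function $0\leq\chi\leq1$ supported in $U_{2\rho^3}$, with $\chi=1$ on $U_{\rho^3}$ and $|d\chi|\leq C\rho^{-3}$. Put $A_0=\chi f\mathbf e^p$. On the support of $\chi$ we have $p(\rho^4-D)\geq\sqrt p/2$, so that $w_{1/p}\geq(1-p^{-1})g_{1/p}$. Thus Proposition \ref{prop-SB} and \eqref{eq-eps} give
$$p^d\|A_0\|_M^2\leq e^{p\rho^8+Cp\rho^{16}}\|f\|^2\;.$$
On the support of $d\chi$ we have $D\geq2\rho^6$, while $|f|\leq p^Ce^{Cp\rho^7}\|f\|$ by Lemma \ref{lem-ext}(i). Hence $\|\bar\partial A_0\|_M\leq p^Ce^{-p\rho^6/2}\|f\|$.

Let $A_1$ be the solution of $\bar\partial A_1=\bar\partial A_0$ of minimal norm. The metrics $h_\rho$ are uniformly positive and have uniformly bounded Ricci curvature. Thus H\"ormander's estimate (see \cite[\S\,1.5]{MM}) gives $\|A_1\|_M\leq Cp^{-1/2}\|\bar\partial A_0\|_M$. Since $A_1$ is holomorphic on $U_{\rho^3}$, the mean value inequality on balls of radius $1/p$ gives $\sup_N|A_1|\leq Cp^{2d}\|A_1\|_M$. By \eqref{eq-negl}, the holomorphic section $A=A_0-A_1$ satisfies
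$$\int_N|A|^2dv\geq(1-Cp^{-1})\|f\|^2\;,\qquad p^d\|A\|_M^2\leq e^{p\rho^8+Cp\rho^{16}}\|f\|^2\;.$$
The map $f\mapsto A$ is linear, and it is injective by the first inequality. Its image has dimension $k+1$, so that $\gamma_k'\geq e^{-p\rho^8-Cp\rho^{16}}$. This proves \eqref{eq-goal} and the theorem.\qed

\medskip\noindent{\bf Proof of Corollary \ref{cor-Q}.}
If the scalar curvature is constant, then $\Vol(X)R_p/n_p=1+\bigo(p^{-2})$ by \eqref{eq-Berg}. By \eqref{eq-form} and the min-max principle, $\log\beta_{k,p}=\log\gamma_{k,p}+\bigo(p^{-2})$ uniformly in $k<n_p^2$. For $k\geq1$ this error is absorbed by the right hand side of \eqref{eq-main}.\qed

\section{The bottom of the spectrum}\label{sec-bottom}

In this section we find the function which replaces \eqref{eq-P1} on a general manifold. For a bounded $\omega_M$-psh function $u$, the Monge-Amp\`ere measure and energy are
$$\MA(u)=\frac{\omega_u^{2d}}{\int_M\omega_M^{2d}}\;,\qquad E(u)=\frac1{(2d+1)\int_M\omega_M^{2d}}\sum_{j=0}^{2d}\int_Mu\,\omega_u^j\wedge\omega_M^{2d-j}\;.$$
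For $\tau\in\R$ let $u_\tau$ be the largest $\omega_M$-psh function below $\psi_\tau=\min(0,V-\tau)$. Put $\deg X=\int_X\omega^d$.

\begin{thm}\label{thm-profile}
For every $t\in[0,1]$, the function $\tau\mapsto t\tau+E(u_\tau)$ has a unique maximum point $\Lambda(t)$ on $[0,\tau_*]$. The function $\Lambda$ is continuous and non-decreasing, $\Lambda(1)=\tau_*$, and
\begin{equation}\label{eq-Lambda0}
\Lambda(t)=(t\deg X)^{1/d}+\bigo(t^{2/d})\;.
\end{equation}
Furthermore, as $p\to+\infty$ we have, uniformly in $1\leq k<n_p^2$,
\begin{equation}\label{eq-all}
-\log\gamma_{k,p}=(1+o(1))\,p\,\Lambda(t_{k,p})\;,\qquad t_{k,p}=\min\Big\{1,\ \frac1{\deg X}\Big(\frac{\lambda_k}{4\pi p^2}\Big)^d\Big\}\;.
\end{equation}
\end{thm}

For Toeplitz operators with bounded symbols, Finski \cite{Fi} expressed the logarithmic distribution of eigenvalues, and the smallest eigenvalue, through envelopes and Mabuchi geodesics. By \eqref{eq-form}, $\cE_p$ is a Toeplitz operator on $M$ whose symbol is a measure on $N$, and formula \eqref{eq-quantile} below is a variant of his results. What Theorem \ref{thm-main} adds is \eqref{eq-Lambda0} and the uniformity of the \emph{relative} error in \eqref{eq-all}.

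We use two known facts.
\begin{itemize}
\item[(a)] For a continuous function $\psi$ on $M$, let $B_p(\psi)\subset H^0(M,\LL^p)$ be the ball defined by $\sup_M|A|^2e^{-p\psi}\leq1$, and let $u$ be the largest $\omega_M$-psh function below $\psi$. Then, by \cite[Th.\,A]{BB},
$$\frac1{p\,n_p^2}\log\frac{\mathrm{vol}\,B_p(\psi)}{\mathrm{vol}\,B_p(0)}\longrightarrow E(u)\;.$$
\item[(b)] On bounded $\omega_M$-psh functions, $E$ is non-decreasing and concave, with differential $\MA$. The maximizers of $u'\mapsto E(u')-\int u'\MA(u)$ are exactly the functions $u+\mathrm{const}$ \cite[Th.\,A and \S\,4]{BBGZ}. Consequently, $E$ is affine on a segment $[u,u']$ only if $u-u'$ is constant.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{thm-profile}.}
Put
$$\tau_{k,p}=-\frac1p\log\gamma_{k,p}\;,\qquad\Phi_p(\tau)=\frac1{n_p^2}\sum_{k<n_p^2}\max(\tau-\tau_{k,p},0)\;,\qquad\Phi(\tau)=-E(u_\tau)\;.$$
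By \eqref{eq-sup}--\eqref{eq-BW}, we have $\sup_M|A|^2=e^{o(p)}\|A\|_M^2$ and
$$\sup_M|A|^2e^{-p\psi_\tau}=\max\Big(\sup_M|A|^2,\,e^{p\tau}\sup_N|A|^2\Big)=e^{o(p)}\big\langle(1+e^{p\tau}\cE_p)A,A\big\rangle_M\;,$$
uniformly in $A$. So (a) gives $\frac1{pn_p^2}\log\det(1+e^{p\tau}\cE_p)\to\Phi(\tau)$. The left hand side is $\Phi_p(\tau)+\bigo(p^{-1})$. The functions $\Phi_p$ are convex with slopes in $[0,1]$. Hence so is $\Phi$, and $\Phi_p\to\Phi$ locally uniformly.

We claim that $\Phi$ is strictly convex on $[0,\tau_*]$. Suppose that it is affine on $[a,b]$, with $0\leq a<b\leq\tau_*$. For $\sigma\in[0,1]$ we have $(1-\sigma)u_a+\sigma u_b\leq u_{(1-\sigma)a+\sigma b}$. Since $E$ is monotone and concave, it must be affine on $[u_a,u_b]$, and by (b) the function $u_a-u_b$ is constant. For $\tau\geq0$ we have $-\tau\leq u_\tau\leq\psi_\tau$, so that $u_\tau=-\tau$ on $N$. Therefore $u_b=u_a-(b-a)\leq-(b-a)$. On the other hand, $\frac b{\tau_*}(V-\tau_*)$ is an $\omega_M$-psh function below $\psi_b$, and its maximum is $0$. This contradiction proves the claim.

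It follows that $\Lambda$ is well defined, continuous and non-decreasing, with $\Lambda(0)=0$ and $\Lambda(1)=\tau_*$. Next, $\tau_{k,p}$ maximizes $\tau\mapsto k\tau/n_p^2-\Phi_p(\tau)$ on $\R$. If $k/n_p^2\to t$ along a sequence with $p\to+\infty$, every limit point of $\tau_{k,p}$ therefore maximizes $t\tau-\Phi(\tau)$. It lies in $[0,\tau_*]$ by \eqref{eq-smallest}, so it equals $\Lambda(t)$. Hence
\begin{equation}\label{eq-quantile}
\max_{k<n_p^2}\big|\tau_{k,p}-\Lambda(k/n_p^2)\big|\longrightarrow0\;.
\end{equation}

Weyl's law $k\sim\Vol(X)\mu_k^d/d!$, together with $n_p\sim\Vol(X)p^d$, shows that
$$(\mu_k/p^2)^d/\deg X-k/n_p^2\longrightarrow0\qquad\text{uniformly in }k<n_p^2\;.$$
Divide \eqref{eq-main} by $p$ and let $k/n_p^2\to t$. This gives \eqref{eq-Lambda0}, and in particular $\Lambda>0$ on $(0,1]$. Finally, fix a small $\eta>0$. For $\mu_k\geq\eta p^2$, the numbers $\Lambda(t_{k,p})$ are bounded away from $0$, and \eqref{eq-all} follows from \eqref{eq-quantile}. For $\mu_k\leq\eta p^2$, both $-\log\gamma_{k,p}$ and $p\Lambda(t_{k,p})$ are of the form $(1+\bigo(\eta+p^{-1}))\mu_k/p$, by Theorem \ref{thm-main} and \eqref{eq-Lambda0}. As $\eta$ is arbitrary, the theorem follows.\qed

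\section{Admissible sequences}\label{sec-adm}

We now compare the operators themselves rather than their spectra. Recall that $S_p=\cB_p-e^{-\Delta/4\pi p}$, and put $\cN_p(r)=\|S_p\one_{\Delta\leq r}\|$, where the norm is the operator norm in $L_2$. This is a non-decreasing function of $r$. Following \cite[Problem 3.5]{IKPS}, a positive non-decreasing sequence $r(p)$ is \emph{admissible} if $\cN_p(r(p))=\bigo(p^{-2})$.

\begin{thm}\label{thm-adm}
\begin{itemize}
\item[(i)] If $X$ is not Ricci-flat, then $r(p)$ is admissible if and only if it is bounded.
\item[(ii)] If $X$ is Ricci-flat but not flat, then $r(p)$ is admissible if and only if $r(p)=\bigo(\sqrt p)$.
\item[(iii)] If $X$ is flat, then every sequence is admissible.
\end{itemize}
\end{thm}

The appearance of the Ricci tensor in the second coefficient of the Berezin transform is known from the work of Engli\v s \cite{En}. We need a version with a remainder which is uniform in the function.

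\begin{lemma}\label{lem-Taylor}
There exist a real vector field $\cA_1$ and differential operators $\cA_2,\cA_4$, of orders at most $2$ and $4$, such that
\begin{equation}\label{eq-Taylor}
\Big\|S_pf-\frac{(\cA_1+\cA_2)f}{p^2}-\frac{\cA_4f}{p^3}\Big\|\leq C\Big(\frac{\|f\|_{H^1}}{p^{5/2}}+\frac{\|f\|_{H^3}}{p^3}+\frac{\|f\|_{H^6}}{p^4}\Big)\;.
\end{equation}
The principal symbol of $\cA_2$ is $\Ric(\xi,\xi)/16\pi^2$. If $\Ric=0$, then $\cA_1=\cA_2=0$, and the principal symbol of $\cA_4$ is $-\Hol(\xi)/384\pi^3$.
\end{lemma}

\begin{proof}
Since $S_p1=0$, we have $S_pf(x)=\int S_p(x,y)(f(y)-f(x))dv(y)$. Insert \eqref{eq-Sp}. By the Cauchy-Schwarz inequality and \eqref{eq-kappa}, the remainder $\bigo(p^{-2}\kappa_p)$ and the region $d^X\geq\varepsilon_0$ contribute $\bigo(p^{-5/2}\|f\|_{H^1})$. Expand $f(\exp_xZ)$ along the geodesic, to order $5$ in the term with $K_2$ and to order $2$ in the term with $K_3$. By \eqref{eq-Liou}, the integral remainders contribute $\bigo(p^{-4}\|f\|_{H^6})$ and $\bigo(p^{-3}\|f\|_{H^3})$. The polynomial terms can be integrated over all of $T_xX$ with an exponentially small error. As $K_2$ is even and $K_3$ is odd, we get \eqref{eq-Taylor} with
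$$\cA_1f=\int K_3(Z)\,df(Z)\,e^{-\pi|Z|^2}dZ\;,\qquad\cA_lf=\frac1{l!}\int K_2(Z)\,\nabla^lf(Z,\dots,Z)\,e^{-\pi|Z|^2}dZ$$
for $l=2,4$. The principal symbol of $\cA_l$ is the term of degree $l$ in
\begin{align*}
\int K_2(Z)e^{-\pi|Z|^2+i\langle\xi,Z\rangle}dZ&=e^{-|\xi|^2/4\pi}\Big(e^{\frac1{4\pi}\sum_j\partial_{Z_j}^2}K_2\Big)\Big(\frac{i\xi}{2\pi}\Big)\\
&=e^{-|\xi|^2/4\pi}\Big(\frac{\Ric(\xi,\xi)}{16\pi^2}-\frac{\Hol(\xi)}{384\pi^3}\Big)\;,
\end{align*}
where we used \eqref{eq-Hol} and \eqref{eq-K2}.

Let $\Ric=0$. Then $\cA_2=0$, since $\cA_2f$ is the contraction of $\nabla^2f$ with a multiple of $\Ric$. Moreover, $R_p$ is constant up to a factor $1+\bigo(p^{-2})$. The operator $\cB_p-1$ is symmetric with respect to $R_pdv$, and is $\bigo(p^{-1})$ on each fixed smooth function. Hence $\langle S_pf,f'\rangle-\langle f,S_pf'\rangle=\bigo(p^{-3})$ for fixed smooth $f,f'$. By \eqref{eq-Taylor}, the real vector field $\cA_1$ is a symmetric operator, which forces $\cA_1=0$.
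\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-adm}.}
Let $\cA$ be a differential operator of order $l$ whose principal symbol does not vanish identically. We claim that for large $r$,
\begin{equation}\label{eq-window}
c\,r^{l/2}\leq\|\cA\one_{\Delta\leq r}\|\leq Cr^{l/2}\;.
\end{equation}
The upper bound is clear. For the lower one, take $f=e^{i\sigma\phi}$ with a real function $\phi$ such that the symbol does not vanish identically on $d\phi$. For large $\sigma$ we have $\|\cA f\|\geq c\sigma^l$, while $\|\cA\one_{\Delta>r}f\|\leq Cr^{-1/2}\|f\|_{H^{l+1}}\leq Cr^{-1/2}\sigma^{l+1}$. It remains to take for $\sigma$ a small multiple of $\sqrt r$.

(i) For fixed $r$, Lemma \ref{lem-Taylor} gives $p^2\cN_p(r)\to\|(\cA_1+\cA_2)\one_{\Delta\leq r}\|$. This limit is finite, and by \eqref{eq-window} it tends to infinity with $r$. The claim follows by monotonicity in $r$.

(ii) The holomorphic sectional curvature determines the curvature tensor, so $\Hol\not\equiv0$. Take $r=a\sqrt p$ with $a>0$ fixed. For $f=\one_{\Delta\leq r}f$, the right hand side of \eqref{eq-Taylor} is $\bigo(p^{-9/4})\|f\|$. Applying \eqref{eq-window} to $\cA_4$, we get
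$$ca^2\leq\liminf_{p\to\infty}p^2\cN_p(a\sqrt p)\leq\limsup_{p\to\infty}p^2\cN_p(a\sqrt p)\leq Ca^2\;,$$
with $c,C$ independent of $a$. The claim follows by monotonicity again.

(iii) On a flat manifold we may take $D_X=\pi(d^X)^2$, $c_0=1$ and $c_1=0$. The function $b_1$ is symmetric and vanishes on the diagonal, so $b_1=\bigo((d^X)^2)$. Thus $K_2=K_3=0$ in \eqref{eq-Sp}, and the Schur test gives $\|S_p\|=\bigo(p^{-2})$.\qed

\begin{rem}
The same expansion gives a rate for the convergence of eigenfunctions established in \cite[Th.\,3.1]{IKPS}. Stopping the Taylor expansions above at second order remainders, we get $\|S_pf\|\leq Cp^{-2}\|\Delta f\|$, while the Schur test gives $\|S_p\|\leq Cp^{-1}$. Splitting $f$ at $\Box=p$ yields $\|S_pf\|\leq Cp^{-1}\|(1-e^{-\Box/p})f\|$. Now let $\cB_pf=\gamma_{k,p}f$ and $\|f\|=1$. Then $(1-e^{-\Box/p})f=(1-\gamma_{k,p})f+S_pf$, so that $\|S_pf\|\leq Cp^{-1}(1-\gamma_{k,p})$. By Proposition \ref{prop-low}, it follows that $\|(e^{-\Box/p}-e^{-\mu_k/p})f\|\leq C\lambda_k/p^2$. Hence
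$$\|\one_{|\Delta-\lambda_k|\geq\delta}\,f\|\leq\frac{C\lambda_k}{p\,\delta}\qquad\text{uniformly for }\lambda_k\leq p\text{ and }0<\delta\leq p\;.$$
In particular, for fixed $k$, the function $f$ lies within $L_2$-distance $\bigo(p^{-1})$ of the $\lambda_k$-eigenspace of $\Delta$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGV} N.~Berline, E.~Getzler, M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 2004.

\bibitem{BBS} R.~Berman, B.~Berndtsson, J.~Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008), 197--217.

\bibitem{BB} R.~Berman, S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013), 179--245.

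\bibitem{BBW} R.~Berman, S.~Boucksom, D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011), 1--27.

\bibitem{DS} P.~Diaconis, L.~Saloff-Coste, \emph{Comparison theorems for reversible Markov chains}, Ann. Appl. Probab. 3 (1993), 696--730.

\bibitem{Do} S.~K.~Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. 5 (2009), 571--618.

\bibitem{En} M.~Engli\v s, \emph{The asymptotics of a Laplace integral on a K\"ahler manifold}, J. Reine Angew. Math. 528 (2000), 1--39.

\bibitem{Fi} S.~Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem{Ha} B.~C.~Hall, \emph{Harmonic analysis with respect to heat kernel measure}, Bull. Amer. Math. Soc. 38 (2001), 43--78.

\bibitem{Io} L.~Ioos, \emph{Balanced metrics for K\"ahler-Ricci solitons and quantized Futaki invariants}, arXiv:2101.10974.

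\bibitem{IKPS} L.~Ioos, V.~Kaminker, L.~Polterovich, D.~Shmoish, \emph{Spectral aspects of the Berezin transform}, Ann. H. Lebesgue 3 (2020), 1343--1387; arXiv:1811.03155.

\bibitem{ILMM} L.~Ioos, W.~Lu, X.~Ma, G.~Marinescu, \emph{Berezin-Toeplitz quantization of non-compact manifolds}, arXiv:2605.19079.

\bibitem{IP} L.~Ioos, L.~Polterovich, \emph{Quantization of symplectic fibrations and canonical metrics}, Internat. J. Math. 34 (2023).

\bibitem{KS} A.~Karabegov, M.~Schlichenmaier, \emph{Identification of Berezin-Toeplitz deformation quantization}, J. Reine Angew. Math. 540 (2001), 49--76.

\bibitem{Lin} F.-H.~Lin, \emph{Nodal sets of solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math. 44 (1991), 287--308.

\bibitem{LM} K.~Liu, X.~Ma, \emph{A remark on `Some numerical results in complex differential geometry'}, Math. Res. Lett. 14 (2007), 165--171.

\bibitem{MM} X.~Ma, G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.

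\bibitem{Zh} G.~Zhang, \emph{Berezin transform on compact Hermitian symmetric spaces}, Manuscripta Math. 97 (1998), 371--388.

\end{thebibliography}

\end{document}
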